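\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\title{The Lichnerowicz conjecture for non-quadratic cone structures and pseudo-Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Theorem 1 states that a field of smooth strongly convex cones on a closed connected manifold of dimension $\ge 3$ has a compact automorphism group as soon as one of its cones is not quadratic. The same holds for the conformal group of a pseudo-Finsler metric of any indefinite signature. This proves the Lichnerowicz conjecture for all such structures that are not pseudo-Riemannian. Theorem 2 is a version for arbitrary manifolds, in which the Minkowski spaces are the only exceptions.

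The main tool is an averaged Riemannian metric, which we construct although the indicatrix is not compact. As a second application (Theorem 3), we prove that locally concave Finsler spacetimes are Berwald. This answers a question of Beran, Er\"os, Ohta and Rott.
\end{abstract}

\section{Definitions and results}

By a \emph{cone} in a real vector space $V$ of dimension $n\ge2$ we mean a nonempty open convex cone $A$ such that:
\begin{enumerate}
\item the closure $\bar A$ contains no line;
\item the boundary $N=\partial A\setminus\{0\}$ is smooth, and its second fundamental form degenerates only along the generators.
\end{enumerate}
A \emph{cone structure} on a manifold $M$ is a family of cones $A_x\subset T_xM$ depending smoothly on $x$. Near $N$ it is described by a \emph{defining function} $L(x,y)$. This is a smooth function, positively homogeneous of degree two in $y$, which vanishes on $N$, has nonzero $y$-derivative there, and is positive on the side of $A$. We write $dL_y$, $g_y=\frac12D^2L_y$ and $C_y=D^3L_y$ for the derivatives in $y$. For $y\in N$, the form $g_y$ has the Lorentzian signature $(+,-,\dots,-)$.

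A \emph{pseudo-Finsler metric} is a smooth function $L:D\to\R$, positively homogeneous of degree two, such that $g_y$ is nondegenerate and indefinite for all $y\in D$. We admit both of the usual domains:
\begin{enumerate}
\item $D_x=T_xM\setminus\{0\}$, as in \cite{Be};
\item $D_x=\bar A_x\setminus\{0\}$ for a cone structure $A$, as in \cite{JS}. Here we require that $L$ is a defining function, that $L>0$ on $A$ and that $g_y$ is Lorentzian, and we call $L$ a \emph{Lorentz--Finsler metric} for $A$.
\end{enumerate}
Reversibility is not assumed. Every cone structure has a Lorentz--Finsler metric \cite{JS}.

A \emph{structure} $\cS$ will be either a cone structure or a conformal class $\{\lambda L\}$ of pseudo-Finsler metrics, where $\lambda$ runs over the smooth positive functions on $M$. The group $\Aut(\cS)$ of diffeomorphisms preserving $\cS$ carries the compact-open $C^\infty$ topology. The structure is \emph{inessential} if $\Aut(\cS)$ preserves some Lorentz--Finsler metric for the cone structure, respectively some metric in the conformal class. It is \emph{quadratic at $x$} if $N_x$ lies on a quadric cone, respectively if $L|_{D_x}$ is the restriction of a quadratic form. The set of points at which $\cS$ is not quadratic is denoted by $U$.

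\begin{example}[Quadratic structures]
The structures with $U=\varnothing$ are those that come from pseudo-Riemannian metrics. On closed manifolds they can be essential, as the Einstein universe shows. If we perturb such a structure over a small ball, then $U$ lies in this ball.
\end{example}

\begin{example}[Minkowski structures]
A translation invariant structure on $\R^n$ is called a \emph{Minkowski structure}. It is essential, because it is preserved by the dilations.
\end{example}

Lichnerowicz conjectured that the round sphere is the only closed Riemannian manifold with an essential conformal group. This was proved by Ferrand and Obata, and extended to open manifolds in \cite{Fe,Sc}. The positive definite Finsler case was reduced to the Riemannian one in \cite{MRTZ}, see also \cite{MT}. For pseudo-Riemannian metrics, D'Ambra and Gromov \cite{DG} asked whether closed essential manifolds are conformally flat. The answer is negative in signature $(p,q)$ with $p,q\ge2$ \cite{Fr}. In Lorentzian signature the question is known as the Lorentzian Lichnerowicz conjecture; see \cite{MP,FM} for the analytic case.

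We consider the same question for all structures in the above sense. The closest earlier results in this generality are that pseudo-Finsler isometries form a Lie group \cite{GP}, and the solution of the local equivalence problem for cone structures \cite{Mk}. We know of no earlier compactness theorem.

\begin{Th}\label{closed}
Let $\cS$ be a structure on a closed connected manifold of dimension $n\ge3$. If $\cS$ is not quadratic at one point at least, then $\Aut(\cS)$ is compact and $\cS$ is inessential.
\end{Th}

Thus every essential structure on such a manifold is pseudo-Riemannian, and the Lichnerowicz conjecture for cone structures reduces to the Lorentzian one. Our results add nothing in the pseudo-Riemannian case itself.

\begin{Th}\label{open}
Let $\cS$ be a structure on a connected manifold $M$ of dimension $n\ge3$, not isomorphic to a Minkowski structure. Then $U$ is open and $\Aut(\cS)$ acts properly on $U$. If $U=M$, then $\cS$ is inessential.
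\end{Th}

Properness means that $f_k\in\Aut(\cS)$ has a subsequence converging in $\Aut(\cS)$, that is, on all of $M$, whenever there are points $x_k$ such that $x_k$ and $f_k(x_k)$ converge in $U$.

\begin{Cor}\label{iso}
On a closed connected manifold of dimension $\ge3$, a pseudo-Finsler metric with a noncompact isometry group is pseudo-Riemannian.
\end{Cor}

\begin{Cor}\label{analytic}
A real-analytic cone structure on a closed simply connected manifold of dimension $\ge3$ has a compact automorphism group.
\end{Cor}

\begin{remark}
The hypotheses of Theorem \ref{closed} cannot be dropped.
\begin{enumerate}
\item On the two-torus, make the metric $dx\,dy$ non-quadratic over a small disc. All maps $(x,y)\mapsto(\phi(x),y)$ supported in a strip that misses the disc remain conformal.
\item For $m\ge3$, the positive definite Hermitian matrices define a field of non-quadratic convex cones on $U(m)$, invariant under the noncompact group $PU(m,m)$. These cones are not smooth.
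\item In higher signature the null cone cannot replace the conformal class. Take an automorphism of $T^4$ with eigenvalues $t,t,1/t,1/t$, $t>1$, and a non-projective diffeomorphism $\kappa$ between the projectivizations of its two eigenplanes. The planes $\ell\oplus\kappa(\ell)$ sweep out an invariant smooth non-quadratic cone, whose second fundamental form degenerates only along the generators.
\end{enumerate}
\end{remark}

Our second application concerns \emph{Finsler spacetimes}, that is, pseudo-Finsler metrics of Lorentzian signature on $TM\setminus\{0\}$ with a continuous choice of a component $A_x$ of $\{L>0\}$. These components form a cone structure \cite{Be,Mi}. Geodesics solve an equation $\ddot x^i+2G^i(x,\dot x)=0$, and the spacetime is \emph{Berwald} if the $G^i$ are quadratic in $\dot x$.

Following \cite{BEOR}, a spacetime is \emph{locally concave} if every point has a convex normal neighbourhood whose time separation $\tau$ satisfies
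$$\tau(\alpha(t),\beta(t))\ge(1-t)\,\tau(\alpha(0),\beta(0))+t\,\tau(\alpha(1),\beta(1)),\qquad 0\le t\le1 .$$
This is required for all geodesics $\alpha,\beta$ in the neighbourhood such that, for $t=0,1$, the point $\beta(t)$ equals $\alpha(t)$ or lies in its timelike future. If it is required only for future directed timelike $\alpha,\beta$, the spacetime is \emph{locally timelike concave}.

These are the Lorentzian versions of Busemann convexity, which in the positive definite case implies the Berwald property \cite{IL}. Whether they also do so is posed as an open question in \cite[Introduction]{BEOR}, where the noncompactness of the indicatrix is named as the obstacle.

\begin{Th}\label{concave}
Every locally concave Finsler spacetime is Berwald. For a locally timelike concave Finsler spacetime, the $G^i(x,\cdot)$ are quadratic on every future cone $A_x$.
\end{Th}

\begin{remark}
The second statement cannot be improved. If we perturb the flat Lorentzian metric over a ball in spacelike directions only, it stays locally timelike concave. It is then quadratic at some points and not at others, so it is not Berwald.
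\end{remark}

\begin{Cor}\label{char}
A Finsler spacetime is locally concave if and only if it is Berwald and its flag curvature is nonnegative in timelike directions, in the sign convention of \cite{BEOR}.
\end{Cor}

The method comes from \cite{Ma}, which builds on \cite{Sz,MRTZ}: one averages over the indicatrix to obtain a Riemannian metric, and then applies Riemannian theorems. The integral of $g_y$ used there diverges in our situation, and for quadratic structures no natural Riemannian metric exists. We therefore average a tensor that measures the deviation from being quadratic. For a single non-quadratic cone, an invariant Euclidean conformal class is known to exist, because the projective group of the cone is compact \cite{So}. We need one that depends smoothly on the cone. The resulting metric lives on $U$ only, and a separate argument with light rays carries the conclusions to the rest of $M$.

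\section{Proofs}

\subsection{The averaged metric}

\begin{Lemma}\label{avg}
Let $n\ge3$. To the value $\cS_x$ of a structure at a point one can assign a number $\sigma\ge0$, vanishing exactly when $\cS_x$ is quadratic, and, if $\sigma>0$, a Euclidean scalar product $h$ on $T_xM$ defined up to a positive factor, with the following properties.
\begin{enumerate}
\item Both assignments commute with linear isomorphisms.
\item The function $\sigma$ is continuous on $M$, and $h$ is a smooth conformal class on $U=\{\sigma>0\}$.
\item A pseudo-Finsler metric determines $h$ itself, not only its class. In this case $n=2$ is allowed.
\end{enumerate}
\end{Lemma}

The proof takes the next two subsections, and both end with the same step. Let $E$ be an $n$-dimensional vector space, and let $D$ be $E\setminus\{0\}$ or the closure of a cone with the origin removed. Let $\psi$ be a homogeneous polynomial of degree $d>0$ that is positive on $D$. Put
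\begin{equation}\label{moment}
m=\int_D w\otimes w\;e^{-\psi(w)}\,dw\Big/\int_D e^{-\psi(w)}\,dw .
\end{equation}
This is a positive definite scalar product on $E^*$, independent of the choice of Lebesgue measure. It is the Binet--Legendre construction \cite{MT} for the body $D\cap\{\psi\le1\}$, up to a constant. If $S$ is an auxiliary Euclidean unit sphere, the two integrals are constant multiples of $\int_{S\cap D}s\otimes s\,\psi^{-(n+2)/d}ds$ and $\int_{S\cap D}\psi^{-n/d}ds$. Hence $m$ depends smoothly on $D$ and $\psi$, and multiplying $\psi$ by a positive constant only rescales $m$.

\subsubsection{Pseudo-Finsler metrics}

Fix $x$, and write $V=T_xM$ and $D=D_x$. Since $dL_y=2g_y(y,\cdot)\ne0$ and $dL_y(y)=2L(y)$, zero is a regular value of $L|_S$. On the indicatrix $\{|L|=1\}$ consider the measure $\omega=|\det g_y|^{1/2}\,|\iota_y\,dy^1\wedge\dots\wedge dy^n|$, which does not depend on the linear coordinates. Define
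\begin{equation}\label{psiL}
\psi(u)=\int_{\{|L|=1\}}C_y(u,u,u)^{2n}\,\omega=\int_{S\cap D}|L(s)|^{n/2}\,C_s(u,u,u)^{2n}\,|\det g_s|^{1/2}\,ds .
\end{equation}
For the second equality substitute $y=|L(s)|^{-1/2}s$. As $C$ is homogeneous of degree $-1$, the integrand contributes the factor $|L|^n$, and the measure contributes $|L|^{-n/2}$. So the integral converges, and $\psi$ is a nonnegative polynomial of degree $6n$ in $u$. Its coefficients are smooth in $x$. To see this, use a partition of unity on the sphere bundle and take $L$ as one of the fibre coordinates near its zero set.

If $L$ is quadratic, then $\psi=0$. We claim that otherwise $\psi>0$ on $D$. Suppose that $u\in D$ and $\psi(u)=0$. Then $C_y(u,u,u)=0$ for all $y\in D$. Take $y\in D$ not proportional to $u$. The ray $y+tu$, $t\ge0$, lies in $D$, and $L(y+tu)$ is a polynomial in $t$ of degree at most two. By homogeneity and Taylor's formula at $u$,
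$$L(y+tu)=t^2L(u+y/t)=t^2L(u)+t\,dL_u(y)+g_u(y,y)+O(1/t),\qquad t\to\infty .$$
Comparison of the constant terms gives $L(y)=g_u(y,y)$. So $L$ is quadratic, and the claim follows.

For non-quadratic $L$, let $h$ be the scalar product on $V$ dual to \eqref{moment}. For any $L$, put
$$\sigma=\Big(\int_De^{-\psi(u)}\,|\det g_u|^{1/2}\,du\Big)^{-1},$$
so that $\sigma=0$ in the quadratic case. Positivity of $\psi$ on $D$ is an open condition. Therefore $U$ is open, and $h$ and $\sigma$ are smooth on it. At the other points $\sigma$ is continuous by Fatou's lemma. The construction commutes with linear isomorphisms. Applying this to the dilation by $\sqrt\lambda$, we see that replacing $L$ by $\lambda L$ multiplies $h$ by $\lambda$ and does not change $\sigma$.

\subsubsection{Cones}

Fix a volume element on $V$. We shall construct a polynomial on $V^*$ of the form
\begin{equation}\label{psiA}
\psi(\xi)=\int_\Sigma\xi(y)^d\,d\mu(y),
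\end{equation}
where $\Sigma\subset N$ is a hypersurface meeting every generator once. The measure $\mu$ will have a smooth nonnegative density, which vanishes identically exactly when the cone is quadratic.

Let first $n\ge4$, and choose a defining function $L$. The forms $-g_y$ and $C_y$ descend to $T_yN/\R y\cong T_y\Sigma$. They give a Riemannian metric $\gamma$ and a cubic form on $\Sigma$. Let $J$ be the squared $\gamma$-norm of the trace-free part of this cubic form. The trace-free part is the Fubini--Pick form. By the theorem of Maschke, Pick and Berwald \cite[Chapter II]{NS}, it vanishes identically on a connected nondegenerate hypersurface of dimension $\ge2$ if and only if the hypersurface lies on a quadric. We apply this to a hyperplane section of $N$.

Any other defining function is $\phi L$, with $\phi>0$ homogeneous of degree zero. For $u\in T_yN$ we have
$$D^2(\phi L)(u,u)=2\phi\,g_y(u,u),\qquad D^3(\phi L)(u,u,u)=\phi\,C_y(u,u,u)+6\,d\phi(u)\,g_y(u,u),$$
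and the last term is pure trace. Any other section is obtained by $y\mapsto t(y)y$ with $t>0$. Under these two changes
\begin{equation}\label{weights}
\gamma\mapsto t^2\phi\,\gamma,\qquad J\mapsto t^{-2}\phi^{-1}J .
\end{equation}
Hence the projective area $\sigma=\int_\Sigma J^{(n-2)/2}\,d\mathrm{vol}_\gamma$ depends on the cone only.

Next, take a basis $y,e_1,\dots,e_{n-2},e$ whose first $n-1$ vectors span $T_yN$. In it $\det g_y=-g_y(y,e)^2\det\big(g_y(e_a,e_b)\big)$. So passing to $\phi L$ multiplies $\det g_y$ by $\phi^n$ on $N$. We normalize $L$ by $|\det g_y|=1$ on $N$, which leaves only factors with $\phi|_N=1$. Now take $d=n$ and $d\mu=J^{n-1}d\mathrm{vol}_\gamma$. By \eqref{weights}, the polynomial \eqref{psiA} does not depend on $\Sigma$.

Let now $n=3$. Choose a parameter $s$ on the circle of generators, and lift it to the curve $y(s)\in N$ with $|\det(y,y',y'')|=1$. Then $y'''+ay'+by=0$ for some functions $a,b$. Put $\Theta=b-a'/2$. It is classical that the cubic differential $\Theta\,ds^3$ does not depend on the parameter, and that it vanishes identically exactly for conics \cite[Chapter 1]{OT}. We take
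$$\sigma=\int|\Theta|^{1/3}\,|ds|,\qquad d=5,\qquad d\mu=\Theta^2\,|ds| .$$
For a new parameter $\tilde s$, the lift is multiplied by $|d\tilde s/ds|$ and $\Theta$ by $(ds/d\tilde s)^3$. So $\sigma$ and \eqref{psiA} do not change.

In both cases $\sigma$ is continuous in $x$ and $\psi$ is smooth in $x$. A change of the volume element multiplies $\psi$ by a positive constant. Let $A^*\subset V^*$ be the dual cone. Its boundary is swept out by the covectors $dL_y$, $y\in N$, so it is a cone depending smoothly on $x$. A nonzero $\xi\in\bar A^*$ is nonnegative on $N$ and vanishes on at most one generator. Hence $\psi(\xi)>0$ if $A$ is not quadratic. Formula \eqref{moment} with $E=V^*$ and $D=\bar A^*\setminus\{0\}$ then gives the scalar product $h=m$ on $V$. This completes the proof of Lemma \ref{avg}.

\subsection{Proof of Theorems 1, 2 and Corollaries 1, 2}

In this section $M$ is connected and $n\ge3$. For a pseudo-Finsler metric we also write $N=\{y\in D\mid L(y)=0\}$. Every $N_x$ is nonempty. Otherwise $\pm L$ would be positive on $T_xM\setminus\{0\}$, and $\pm g_y$ would be positive definite at a minimum point of $\pm L|_S$. The form $g_y$ is nondegenerate on $T_yN_x/\R y\ne0$. So $N_x$ does not lie in a hyperplane, that is, it spans $T_xM$.

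\subsubsection{Continuation along light rays}

Let $\cN=N/\R_{>0}$ be the manifold of null rays. It has dimension $2n-2$, and the projection $\pi:\cN\to M$ is a submersion with fibres of dimension $n-2\ge1$. The geodesic spray of $L$ is tangent to $N$ and defines a foliation of $\cN$ by curves. We call its leaves \emph{light rays}.

This foliation depends only on $N$, as is well known \cite{JS,Mk}. Indeed, let $\theta$ be the restriction of $L_{y^i}dx^i$ to $N$. The spray and the radial field span the kernel of $d\theta|_{\ker\theta}$, and a change of the defining function only multiplies $\theta$ by a positive function. Therefore every $f\in\Aut(\cS)$ induces a diffeomorphism $\hat f$ of $\cN$ that maps light rays to light rays and fibres to fibres.

The proof of the next lemma uses the familiar idea that a point is determined by the light rays through it, see for example \cite{Lo}.

\begin{Lemma}\label{cont}
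If $f_k\in\Aut(\cS)$ converge to the identity in $C^\infty$ on a nonempty open set, then they converge to the identity in $\Aut(\cS)$.
\end{Lemma}

{\bf Proof.} Let $W\subset M$ be the open set of points near which $f_k\to\id$ in $C^\infty$. The corresponding set for $\hat f_k$ is $\hat W=\pi^{-1}(W)$, since $f_k$ is recovered from $\hat f_k$ by a local section of $\pi$.

We first show that a light ray that meets $\hat W$ lies in $\hat W$. It suffices to prove that $p\in\hat W$ whenever $p$ is a limit, along its own light ray, of points of $\hat W$. Choose coordinates $(t,w)\in B=(-3,3)\times O$, with $O\subset\R^{2n-3}$ open, in which $p=(0,0)$ and the light rays are the $t$-lines. The space $\ker d\pi$ at $(t,w)$ does not contain $\partial_t$. So it projects to an $(n-2)$-plane $\Lambda(t,w)\subset\R^{2n-3}$. Consider the map
$$\iota:B\to O\times\mathrm{Gr}_{n-2}(\R^{2n-3}),\qquad\iota(t,w)=(w,\Lambda(t,w)).$$
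If $X$ is the spray and $Z=Z^i\partial_{y^i}$ is a vertical field tangent to $N$, then $[X,Z]$ projects to $-Z^i\partial_{x^i}$. This vector is not proportional to $y$ unless $Z$ is radial. It follows that $[\partial_t,\ker d\pi]\not\subset\ker d\pi+\R\partial_t$ at every point, which means that $\partial_t\Lambda\ne0$. So $\iota$ is an immersion. After shrinking $B$ and rescaling $t$, it is an embedding.

Choose $t_0\in(-1,1)$ and a closed ball $O'\subset O$ centred at $0$ with $\{t_0\}\times O'\subset\hat W$. Let $w_k(w)$ be the $O$-component of $\hat f_k(t_0,w)$. Then $w_k\to\id$ in $C^\infty$ near $O'$. The maps $\tilde w_k(w,\Lambda)=(w_k(w),dw_k\Lambda)$ therefore converge to the identity as well.

Fix $w\in O'$ and move $t$ away from $t_0$ inside $[-2,2]$. As long as $\hat f_k(t,w)$ stays in $B$, it has the form $(s,w_k(w))$, because $\hat f_k$ preserves the light rays. Because it also preserves the fibres, we have
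\begin{equation}\label{sky}
\iota\big(\hat f_k(t,w)\big)=\tilde w_k\big(\iota(t,w)\big).
\end{equation}
The right-hand side tends to $\iota(t,w)$ uniformly on $[-2,2]\times O'$, and $\iota$ is an embedding. So for all large $k$, independently of $(t,w)$, equation \eqref{sky} forces $|s-t|<1/2$. Hence $\hat f_k(t,w)$ never leaves $B$, and \eqref{sky} holds on all of $[-2,2]\times O'$. Let $r$ be a smooth left inverse of $\iota$, defined near its image. Then $\hat f_k=r\circ\tilde w_k\circ\iota$ converges to the identity in $C^\infty$ near $p$, so $p\in\hat W$.

Now let $x$ lie in the closure of $W$. Take a basis $y_1,\dots,y_n\in N_x$ of $T_xM$. Extend each $y_i$ to a local vector field $Y_i$ whose trajectories are null geodesics. The points $\exp(t_1Y_1)\cdots\exp(t_nY_n)\,x$ with small $t_i$ fill a neighbourhood of $x$, so one of them lies in $W$. Going back along the $n$ null segments, we obtain $x\in W$. Thus $W$ is open and closed, and $W=M$. \qed

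\begin{Lemma}\label{cauchy}
Suppose that $f_k\in\Aut(\cS)$ preserve a nonempty open set $U_0$ and converge on it in $C^\infty$ to a diffeomorphism of $U_0$. Then a subsequence converges in $\Aut(\cS)$.
\end{Lemma}

{\bf Proof.} On $U_0$, both $f_k^{-1}f_l$ and $f_kf_l^{-1}$ tend to the identity as $k,l\to\infty$. By Lemma \ref{cont}, applied to arbitrary sequences of pairs $(k,l)$, the same is true on $M$. Given a compact set and an integer $j$, fix $k$ so large that these maps are $C^j$-close to the identity on this set for all $l\ge k$. Then $f_l=f_k\circ(f_k^{-1}f_l)$ and $f_l^{-1}=f_k^{-1}\circ(f_kf_l^{-1})$ are $C^j$-bounded on it. By the Arzel\`a--Ascoli theorem, a subsequence converges together with its inverses. The limit is a diffeomorphism preserving $\cS$. \qed

\subsubsection{Properness and compactness}

We use the theorem of Ferrand and Schoen \cite{Fe,Sc}: \emph{the conformal group of a connected Riemannian manifold of dimension $\ge3$, with the $C^\infty$ topology, acts properly unless the manifold is conformally diffeomorphic to the round sphere or to Euclidean space.}

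\medskip
{\bf Proof of Theorem \ref{open}.} By Lemma \ref{avg}, the set $U$ is open, and $\Aut(\cS)$ preserves $\sigma$ and the conformal class of $h$. Let $x_k$ and $f_k(x_k)$ converge in $U$. Discarding finitely many terms and replacing $f_k$ by $f_1^{-1}f_k$, we may assume that all $f_k$ preserve the component $U_0$ of $U$ that contains $\lim x_k$. By Lemma \ref{cauchy}, it is enough to find a subsequence converging in the conformal group of $(U_0,h)$. Suppose that there is none. Then $U_0$ is conformally $\R^n$ or $S^n$.

In the first case $f_k(z)=c_k+r_kO_kz$ with orthogonal matrices $O_k$. After passing to a subsequence, and to the inverses if necessary, we have $r_k\to0$ and $O_k\to O_\infty$. Then $f_k(z)$ tends to the same point $x'\in U_0$ for every $z$. Dilations do not change the value of a structure at a point. Hence
$$\cS_z=O_k^{-1}\cS_{f_k(z)}\longrightarrow O_\infty^{-1}\cS_{x'},$$
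so $\cS$ is translation invariant on $U_0$. In particular $\sigma$ is a positive constant on $U_0$, and by continuity on its closure. Therefore $U_0$ is closed in $M$. Thus $M=U_0$ and $\cS$ is a Minkowski structure, which was excluded.

In the second case the Cartan decomposition of the M\"obius group gives $f_k=a_k\delta_kb_k$. Here $a_k,b_k\in O(n+1)$, and $\delta_k(z)=r_kz$, $0<r_k\le1$, in a fixed stereographic chart. For a subsequence, $a_k\to a$, $b_k\to b$ and $r_k\to0$. In this chart $(b_{k*}\cS)_z=(a_k^*\cS)_{r_kz}$, and in the limit $(b_*\cS)_z=(a^*\cS)_0$ for all $z\in\R^n$. So $b_*\cS$ has a constant null cone $N_0$ on $\R^n$.

Pass to the chart $z/|z|^2$ around infinity. For a unit vector $e$ and $t>0$, the null cone at the point $te$ of this chart is $\rho_eN_0$, where $\rho_e$ is the reflection in $e^\perp$. Letting $t\to0$, we find that $\rho_eN_0$ does not depend on $e$. Thus $N_0$ is invariant under all products of two reflections, and these generate $SO(n)$. This is impossible for a nonempty conical hypersurface. Properness is proved.

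For the last assertion we show that $\cS$ is inessential whenever $G=\Aut(\cS)$ acts properly on all of $M$. Then $G$ is locally compact. Let $df$ be a right invariant Haar measure. Let $c\ge0$ be a smooth cut-off function for the action, so that $\int_Gc(f(x))\,df=1$ for all $x$ and the integrand has compact support locally uniformly in $x$.

Choose a metric $L$ representing $\cS$. For $f\in G$ we have $f^*L=\lambda_fL$, where $\lambda_f$ is a smooth positive function on $D$, homogeneous of degree zero. The function
$$\bar L=L\cdot\exp\int_Gc(f(x))\,\log\lambda_f\;df$$
is $G$-invariant. If $\cS$ is a conformal class, then $\lambda_f$ depends on $x$ only, and $\bar L$ belongs to the class.

If $\cS$ is a cone structure, then $\bar L$ is a defining function, so its Hessian is Lorentzian on $N$. On $A$, the identity
$$-D^2\log L=-\frac{2g_y}{L}+\frac{4\,g_y(y,\cdot)^2}{L^2}$$
shows that $g_y$ is Lorentzian if and only if $-D^2\log L$ is positive definite. On each $A_x$ the function $\log\bar L$ is an average of the functions $\log f^*L$, so it inherits this property. Hence $\bar L$ is a Lorentz--Finsler metric for $A$. \qed

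\medskip
{\bf Proof of Theorem \ref{closed}.} Theorem \ref{open} applies, since $M$ is closed. Take $x\in U$. Its orbit lies in the level set $\{\sigma=\sigma(x)\}$, which is a compact subset of $U$. By properness, every sequence in $\Aut(\cS)$ has a convergent subsequence. So $\Aut(\cS)$ is compact. In particular it acts properly on $M$, and we have just seen that $\cS$ is then inessential. \qed

\medskip
{\bf Proof of Corollaries \ref{iso}, \ref{analytic}.} The isometry group is closed in the conformal group, which gives Corollary \ref{iso}. In Corollary \ref{analytic}, Theorem \ref{closed} applies unless $U=\varnothing$. In that case the cone structure comes from a real-analytic Lorentzian metric, and $\Aut(\cS)$ is a closed subgroup of its conformal group. The latter is compact on a closed simply connected manifold of dimension $\ge3$ by the main theorem of \cite{MP}. \qed

\subsection{Proof of Theorem 3 and Corollary 3}

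Here $n\ge2$. We follow the plan of Ivanov and Lytchak \cite{IL}: first, the linear parallel transport along geodesics preserves $L$, and second, this forces the Berwald property. The second step is where Lemma \ref{avg} is needed. Lower indices on $G^i$ denote derivatives in $y$.

Fix $x\in M$. Let $\mathcal D=T_xM\setminus\{0\}$ in the locally concave case, and $\mathcal D=A_x$ in the locally timelike concave case. Let $\alpha$ be the geodesic with $\dot\alpha(0)=y\in\mathcal D$. By \cite[Lemma 3.7]{BEOR}, the function $\sqrt{L(Y(t))}$ is concave near $t=0$ for every Jacobi field $Y$ along $\alpha$ with $Y(0)\in A_x$. (It is the limit, as $s\downarrow0$, of the concave functions $\tau(\alpha(t),\alpha_s(t))/s$, where $\alpha_s$ is a geodesic variation generating $Y$.)

Let $P_t$ be the transport along $\alpha$ defined by the linear equation $\dot w^i+G^i_j(\alpha,\dot\alpha)w^j=0$, and put $\Phi(t,w)=\sqrt{L(P_tw)}$. For $Y=P_t\,\eta(t)$, the Jacobi equation takes the form $\eta''+R(t)\eta=0$ with linear operators $R(t)$. Take $v\in A_x$ and the solution with $\eta(0)=v$, $\eta'(0)=cv$, where $c\in\R$. Since $\Phi$ is homogeneous of degree one in $w$, at $(0,v)$ we have $\Phi_{ww}(v,v)=0$ and $\Phi_{tw}(v)=\Phi_t$. Therefore
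$$0\ \ge\ \frac{d^2}{dt^2}\Big|_{t=0}\Phi(t,\eta(t))=\Phi_{tt}+2c\,\Phi_t-\Phi_w(R(0)v).$$
As $c$ is arbitrary, $\Phi_t(0,v)=0$. In coordinates,
$$y^k\,L_{x^k}(x,v)=G^i_j(x,y)\,v^j\,L_{y^i}(x,v)\qquad\text{for all }y\in\mathcal D,\ v\in A_x .$$
The left-hand side is linear in $y$. Differentiating twice in $y$, we get
\begin{equation}\label{kill}
G^i_{jkl}(x,y)\,v^j\,L_{y^i}(x,v)=0\qquad\text{for all }y\in\mathcal D,\ v\in A_x .
\end{equation}

Fix $y$, $k$ and $l$. By \eqref{kill} and continuity, the linear vector field $v\mapsto G^i_{jkl}v^j$ annihilates $L$ on $\bar A_x\setminus\{0\}$. In particular it is tangent to $N_x$. Its flow thus preserves $\bar A_x$ and the restriction of $L$ to $\bar A_x$.

Let $b$ be the bilinear form of $L$ if this restriction is quadratic. Otherwise let $b$ be its averaged scalar product $h$ from Lemma \ref{avg}. In both cases $b$ is nondegenerate, does not depend on $y,k,l$, and is preserved by the flow. So $b_{im}G^m_{jkl}$ is skew-symmetric in $i,j$. It is also symmetric in $j,k$, and a tensor with these two symmetries is zero. Hence $G^i_{jkl}=0$ on the connected set $\mathcal D$. Being homogeneous of degree two, the $G^i(x,\cdot)$ are quadratic forms on $\mathcal D$. This proves Theorem \ref{concave}.

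By \cite[Theorem 1.1]{BEOR}, a Berwald spacetime is locally concave if and only if its flag curvature is nonnegative in timelike directions. Together with Theorem \ref{concave}, this gives Corollary \ref{char}. \qed

\end{document}
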